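# Deciding Thresholds for the Density of a Linear Recurrence Sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of the positivity set of a linear recurrence sequence can be approximated to any precision. Once there are two pairs of dominant complex roots, however, it was not known how to compare it with a rational number, or how to tell whether it is rational. We solve both problems for all sequences of order at most five, and for sequences of every order whose dominant roots have no non-trivial multiplicative relations. In the latter case, from two pairs onwards, the density is transcendental unless it equals 0, 1/2 or 1. The density of an arbitrary sequence is rational or transcendental.

These results assume a Hodge-theoretic consequence of Grothendieck's period conjecture, a proof of which was announced in December 2026. Their core is an unconditional non-vanishing theorem. Under the full Kontsevich–Zagier conjecture we solve both problems for all sequences.

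## 1. Introduction

A linear recurrence sequence (LRS) of order $k$ is a sequence of rationals whose shortest recurrence has the form
$$u_n=a_1u_{n-1}+\dots+a_ku_{n-k},\qquad a_i\in\mathbb Q,\ a_k\neq0 .$$
Such sequences describe the variables of a loop with linear updates, and their signs determine which branch of a conditional is taken.

The algorithmic theory of these sequences has recently changed a great deal. Preprints of December 2026 decide whether an LRS has a zero [Bac26, JH26], and whether a diagonalisable LRS has a negative entry [Bac26]. For general sequences the set $\{n:u_n>0\}$ remains out of reach. From order six onwards, deciding whether it is empty would require computing approximation constants of transcendental numbers [OW14].

More is known about the *density* of this set,
$$\delta=\lim_{N\to\infty}\frac{|\{n\le N: u_n>0\}|}{N}.$$
Bell and Gerhold [BG07] proved that the limit exists. Kelmendi [Kel23] showed how to approximate it, and how to decide whether it is 0 or 1. He left two questions open:

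- **Threshold problem.** Is $\delta$ smaller than, equal to, or larger than a given rational?
- **Rationality problem.** Is $\delta$ rational, and if so, what is its value?

He solved both when there is at most one pair of dominant complex roots. For several pairs without multiplicative relations he expressed $\delta$ as an integral and asked how to decide its rationality [Kel23, §6.1]. We answer that question, subject to the hypothesis described below.

Among the characteristic roots of maximal modulus, call those of maximal multiplicity *leading*. A root $\Lambda$ is *normalised* by passing to $\Lambda/|\Lambda|$. A non-zero sequence is **free** if it has at most one real leading root, and its normalised leading roots in the upper half-plane are multiplicatively independent. If it has $d$ such roots, its density is governed by
$$\Delta(c;r_1,\dots,r_d)=\Pr\big(c+r_1\cos\theta_1+\dots+r_d\cos\theta_d>0\big),$$
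where the $\theta_i$ are independent uniform angles. This is also the integrated density of states of the lattice $\mathbb Z^d$ with hopping amplitudes $r_i/2$.

**The hypothesis.** We use one transcendence statement, called (P) and stated in Section 2.3. It says that algebraic relations among periods are preserved by the Mumford–Tate group, and it follows from Grothendieck's period conjecture. The preprints [Ope26a, Ope26b] announce a period theorem which, as reported in [Li26, §4.2] and [Isi26], gives (P). These preprints are unrefereed and we know them only through those accounts. We therefore keep (P) as an explicit hypothesis. If the announcement holds in this generality, Theorems 1.1–1.4 are unconditional.

**Theorem 1.1.** *Assume* (P). *The density of any LRS is rational or transcendental.*

The main theorem says which of the two holds for free sequences.

**Theorem 1.2.** *Assume* (P). *Let $d\ge2$, and let $c$ and $r_1,\dots,r_d>0$ be real algebraic numbers with $0<|c|<r_1+\dots+r_d$. Then $\Delta(c;r_1,\dots,r_d)$ is transcendental.*

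In the excluded cases the value is $0$, $1/2$ or $1$. The theorem allows no sporadic exceptions, and this is what makes an algorithm possible. Approximation terminates when two numbers differ, while (P) offers no way of certifying that they are equal.

**Theorem 1.3.** *Assume* (P). *The threshold and rationality problems are decidable for free sequences of every order, and for all sequences of order at most five.*

**Example.** Consider the following loop, where the assignments are simultaneous.

```
x=1; y=0; v=1; w=0; z=1
while true:
    if x+v+z > 0 then Region A else Region B
    (x,y) := (39x-52y, 52x+39y)
    (v,w) := (25v-60w, 60v+25w)
    z := 65z
```

The tested quantity is $u_n=65^n+\operatorname{Re}(39+52i)^n+\operatorname{Re}(25+60i)^n$. The normalised roots $(2+i)/(2-i)$ and $(3+2i)/(3-2i)$ are independent, by unique factorisation in $\mathbb Z[i]$. So Region A is entered with frequency $\Delta(1;1,1)=0.8152\ldots$, which is transcendental by Theorem 1.2.

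Now add $\operatorname{Re}(-33+56i)^n$ to $u_n$. The new normalised root is the product of the other two, and
$$1+\cos\alpha+\cos\beta+\cos(\alpha+\beta)=4\cos\tfrac\alpha2\cos\tfrac\beta2\cos\tfrac{\alpha+\beta}2 .$$
The frequency becomes exactly $3/4$. Thus a single multiplicative relation can produce a non-trivial rational density.

With one pair of roots the density is an arccosine divided by $\pi$. With more pairs there is no such formula, apart from one exceptional family. Let $\mathcal K$ be the field generated by the periods of smooth projective varieties, and of curves relative to finite sets, all defined over $\overline{\mathbb Q}$. It contains $\pi$, the logarithms and arccosines of algebraic numbers, and elliptic integrals with algebraic data.

**Theorem 1.4.** *In the setting of Theorem 1.2, suppose that $d\ge3$ or $|c|\ne|r_1-r_2|$. Then $\Delta(c;r_1,\dots,r_d)$ is transcendental over $\mathcal K$.*

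For arbitrary sequences we need a stronger hypothesis, for which we know of no announced proof.

**Theorem 1.5.** *Assume the Kontsevich–Zagier conjecture. The threshold and rationality problems are decidable for all LRS.*

The new point here is a computable bound on the denominator of a rational density. Without this conjecture the general case remains open, already at order six.

The idea behind Theorem 1.2 is as follows. The density is an integral over part of the compact torus. If it were algebraic, (P) would force a certain mixed Hodge structure to split in part. This would make an integral over the whole complex torus vanish. Averaging over one circle action shows that the latter integral has positive real part.

Reading torus integrals as regulators goes back to Deninger's work on Mahler measure [Den97]. The new period theorem is applied to Ising integrals in [Isi26]. We compute the obstruction to splitting with a formula of Brown and Dupont [BD21].

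Section 2 collects the preliminaries, and Section 3 proves Theorem 1.1. Section 4 contains the non-vanishing theorem and the proof of Theorem 1.2. The procedure of Theorem 1.3 is in Section 5. The last two sections prove Theorems 1.4 and 1.5.

## 2. Sequences, Tori and Periods

### 2.1. From sequences to tori

Let $\mathbb T$ be the unit circle and $\mu$ the Haar probability measure on $\mathbb T^d$. We use the following reduction from [BG07] and [Kel23, §§3–4].

**Lemma 2.1.** *Given an LRS, one can compute $L\ge1$ and Laurent polynomials $f_0,\dots,f_{L-1}$, with algebraic coefficients and real on the compact torus, such that*
$$L\delta=\sum_{j<L}\mu\{f_j>0\}.$$
*The number of variables of $f_j$ is the rank of the group generated by the normalised leading roots of the subsequence $u_{Ln+j}$.*

*Proof.* Choose $L$ to kill the torsion of the group generated by the characteristic roots and their moduli. If the $j$th subsequence is zero, put $f_j=0$. Otherwise its normalised leading roots generate a free abelian group, and a basis $\alpha_1,\dots,\alpha_d$ is computable [PL77]. Then
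$$u_{Ln+j}=n^m\rho^n\big(f_j(\alpha_1^n,\dots,\alpha_d^n)+o(1)\big)$$
with $\rho>0$ and $f_j\neq0$. The zero set of $f_j$ has measure zero, so Weyl's equidistribution theorem gives the formula. ∎

We call this number of variables the *rank* of the subsequence. The density can be approximated to any precision by [Kel23, Theorem 1.5 and §5].

A free sequence has the form
$$u_n=n^m\rho^n\Big(c\,\varepsilon^n+\sum_{i=1}^d r_i\cos(n\varphi_i+\tau_i)+o(1)\Big).$$
Here $\varepsilon=\pm1$, the numbers $c$ and $r_i>0$ are computable real algebraic numbers, and $c=0$ if no leading root is real. Translating every angle by $\pi$ gives $\Delta(-c;r)=1-\Delta(c;r)$. Applying Weyl's theorem to even and odd $n$ separately, we get
$$\delta=\Delta(c;r)\ \text{ if }\varepsilon=1,\qquad \delta=\tfrac12\ \text{ if }\varepsilon=-1. \tag{1}$$

### 2.2. Rank one

This case needs no hypothesis. It slightly extends Kelmendi's result on one pair of roots.

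**Proposition 2.2.** *The rationality problem is decidable when all subsequences in Lemma 2.1 have rank at most one.*

*Proof.* Each set $\{f_j>0\}$ is either the whole circle or a finite union of arcs with computable algebraic endpoints. Let $\zeta$ be the product, over all arcs, of the final endpoint divided by the initial one. Then $\zeta=e^{2\pi iL\delta}$. Hence $\delta$ is rational exactly when $\zeta$ is a root of unity, which is decidable. If $\zeta$ has order $N$, then $NL\delta\in\mathbb Z$, and approximation determines $\delta$. ∎

### 2.3. Periods

Let $Y\subset X$ be varieties over $\overline{\mathbb Q}$, and let $M=H^n(X,Y)$ be rational singular cohomology. It carries a mixed Hodge structure, with weight filtration $W$ and Hodge filtration $F$ [Del74a, PS08]. We use these standard facts.

- Morphisms are strict for both filtrations.
- The Hodge numbers satisfy $h^{p,q}=h^{q,p}$, and vanish unless $p,q\ge0$.
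- The Hodge numbers of $H^n(Y)$ vanish unless $p,q\le\dim Y$. If $Y$ is projective, the weights of $H^n(Y)$ are at most $n$.
- There is a functorial decomposition $M_{\mathbb C}=\bigoplus I^{p,q}$, with $F^a=\bigoplus_{p\ge a}I^{p,q}$ and $W_a=\bigoplus_{p+q\le a}I^{p,q}$.

The *Mumford–Tate group* $G\subset\mathrm{GL}(M)$ is the Tannakian group of this Hodge structure [And92]. It is defined over $\mathbb Q$, and its stable rational subspaces are the mixed Hodge substructures. The group $G(\mathbb C)$ contains the maps that act on $I^{p,q}$ by $z^pw^q$, for $z,w\in\mathbb C^*$.

The *period matrix* $\Pi$ expresses a $\overline{\mathbb Q}$-basis of algebraic de Rham cohomology in a rational basis of $M$. All these notions extend to finite direct sums.

**Hypothesis (P).** *Let $M$ be a finite direct sum of groups $H^n(X,Y)$ as above. A polynomial with algebraic coefficients that vanishes at $\Pi$ also vanishes at $g\Pi$, for every $g\in G(\mathbb C)$.*

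Grothendieck's period conjecture implies the same statement for the motivic Galois group, which contains $G$ [HM17, Ch. 13].

## 3. Rational or Transcendental

We write the density as a ratio of two periods and see what (P) says about it.

Let $d\ge1$ and $X=(\mathbb C^*)^d$. Let $Y\subset X$ be a hypersurface, possibly empty, and put $M=H^d(X,Y)$. The form
$$\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}$$
restricts to zero on $Y$ and has logarithmic poles at infinity. So it defines a class in $F^dM_{\mathbb C}$, which is an algebraic de Rham class when $Y$ is defined over $\overline{\mathbb Q}$.

We regard relative $d$-cycles as linear forms on $M$. Let $T$ be the cycle $\mathbb T^d$, so that $T(\Omega)=(2\pi i)^d$. There is an exact sequence
$$H^{d-1}(Y)\longrightarrow M\xrightarrow{\ T\ }H^d(X)=\mathbb Q(-d)\longrightarrow0 .$$
Since $\dim Y<d$, the kernel of $T$ has Hodge types $p,q\le d-1$. Therefore
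$$F^dM_{\mathbb C}=I^{d,d}=\mathbb C\,\Omega,\qquad \ker T=W_{2d-1}M. \tag{2}$$

**Lemma 3.1.** *The linear span of $G(\mathbb C)\Omega$ is $V_{\mathbb C}$, for a mixed Hodge substructure $V\subset M$.*

*Proof.* A $G(\mathbb C)$-stable subspace is the sum of its intersections with the $I^{p,q}$. If $T$ does not vanish on it, then it contains $\Omega$, by (2). So the span is the smallest stable subspace on which $T$ does not vanish. This description is invariant under all automorphisms of $\mathbb C$, because $G$ and $T$ are defined over $\mathbb Q$. Hence the span is defined over $\mathbb Q$. ∎

**Lemma 3.2.** *Assume* (P). *Let $Y$ be defined over $\overline{\mathbb Q}$, and let $\gamma\in H_d(X,Y;\mathbb Z)$. If $\beta=\gamma(\Omega)/(2\pi i)^d$ is algebraic, then $\gamma=\beta T$ on $V$, and $\beta$ is rational.*

*Proof.* The identity $\gamma(\Omega)-\beta T(\Omega)=0$ is a linear relation among periods, with algebraic coefficients. By (P), the form $\gamma-\beta T$ vanishes on $G(\mathbb C)\Omega$, and hence on $V$. Choose $v\in V$ with $T(v)\neq0$. Then $\beta=\gamma(v)/T(v)\in\mathbb Q$. ∎

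*Proof of Theorem 1.1.* Discard the zero polynomials in Lemma 2.1. Add dummy variables so that the others have the same number $d\ge1$ of variables, and let $Y$ be the zero set of their product.

The closure of $\{f_j>0\}$ in $\mathbb T^d$ is a semialgebraic chain with boundary in $Y$. Let $\gamma$ be the sum of these chains. Then
$$\gamma(\Omega)=(2\pi i)^dL\delta, \tag{3}$$
and Lemma 3.2 applies. ∎

## 4. Free Sequences

Throughout this section $d\ge2$, $r_i>0$ and $0<c<\sum r_i$. Put
$$f(x)=\sum_{i=1}^d\frac{r_i}2\big(x_i+x_i^{-1}\big),\qquad Y=\{f=c\},\qquad \gamma=\{x\in\mathbb T^d: f(x)\le c\}.$$
The substitution $x\mapsto-x$ shows that $\gamma(\Omega)=(2\pi i)^d\Delta(c;r)$. The following theorem uses no hypothesis, and its parameters need not be algebraic.

**Theorem 4.1.** *There is a class $\xi\in M_{\mathbb C}$ with $T(\xi)=0$ and $\gamma(\xi)\ne0$, such that $\xi\in V_{\mathbb C}$ for every mixed Hodge substructure $V\subset M$ with $\Omega\in V_{\mathbb C}$.*

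*Proof of Theorem 1.2.* By symmetry we may take $c>0$. If $\Delta(c;r)$ were algebraic, Lemma 3.2 would give $\gamma(\xi)=\Delta(c;r)\,T(\xi)=0$. This contradicts Theorem 4.1. ∎

The proof of Theorem 4.1 has three steps. We show that $F^1M_{\mathbb C}$ has codimension one, that it does not contain the conjugate class $\overline\Omega$, and that $\gamma$ detects a class of Hodge type $(p,0)$.

### 4.1. A compactification

The singular points of $Y$ satisfy $x_i\,\partial f/\partial x_i=0$ for all $i$, so they lie in $\{\pm1\}^d$. The Hessian of $f$ is non-degenerate at these points. Thus $Y$ is reduced, and its singular set $\Sigma$ is a finite, possibly empty, set of ordinary double points.

The Newton polytope of $c-f$ is the convex hull of the vectors $\pm e_i$. Choose a smooth projective toric variety $\overline X\supset X$ whose fan refines the normal fan of this polytope. Its rays include all $v\in\{\pm1\}^d$. Let $D=\overline X\setminus X$, and let $\overline Y$ be the closure of $Y$.

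On a proper face of the polytope, $c-f$ restricts to $-\frac12\sum_{i\in I}r_ix_i^{\varepsilon_i}$, with $I$ non-empty and $\varepsilon_i=\pm1$. This polynomial has no critical point in $X$. Hence $\overline Y$ is smooth near $D$ and meets all boundary strata transversally [Kho77].

Let $\widetilde X$ be the blow-up of $\overline X$ at $\Sigma$, and let $E$ be the reduced preimage of $\overline Y$. It consists of the smooth strict transform $\widetilde Y$ and the exceptional divisors. Then $D\cup E$ has simple normal crossings, and
$$M=H^d(\widetilde X\setminus D,\ E\setminus D).$$
Put $M^*=H^d(\widetilde X\setminus E,\ D\setminus E)$. Duality gives a perfect pairing of mixed Hodge structures $M\otimes M^*\to\mathbb Q(-d)$. Under this pairing, $F^1M_{\mathbb C}$ is the annihilator of
$$F^dM^*_{\mathbb C}=H^0\big(\widetilde X,\Omega^d_{\widetilde X}(\log E)\big).$$

**Lemma 4.2.** *This space is spanned by $\psi=\Omega/(c-f)$. In particular, $F^1M_{\mathbb C}$ has codimension one.*

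*Proof.* We compute the order of $\psi$ along each divisor.

- Along $\widetilde Y$ the order is $-1$.
- Along the component of $D$ with primitive ray $v$, the form $\Omega$ has order $-1$ and $c-f$ has order $-\max|v_i|$. So $\psi$ has order $\max|v_i|-1\ge0$.
- Along an exceptional divisor, $\Omega$ has order $d-1$ and $c-f$ has order $2$. So $\psi$ has order $d-3\ge-1$.

Thus $\psi$ belongs to the space.

Any other element is $h\psi$ with $h$ regular on $X\setminus\Sigma$. As $d\ge2$, the function $h$ is a Laurent polynomial. Along a ray $v\in\{\pm1\}^d$ the order of $\psi$ is zero, so each exponent $m$ of $h$ satisfies $\langle m,v\rangle\ge0$. This holds for all such $v$, and therefore $m=0$. ∎

### 4.2. An integral that does not vanish

We use the following formula.

**Theorem 4.3** (Brown and Dupont [BD21, §3]). *Let $Z$ be a smooth projective complex variety of dimension $d$. Let $A$ and $B$ be divisors without common components, whose union has simple normal crossings. Let $\alpha$ and $\beta$ be global sections of $\Omega^d_Z(\log A)$ and $\Omega^d_Z(\log B)$. Then $\int_Z\beta\wedge\overline\alpha$ converges absolutely. Up to a non-zero constant, it equals the duality pairing of $[\beta]\in H^d(Z\setminus B,A\setminus B)_{\mathbb C}$ with the complex conjugate of $[\alpha]\in H^d(Z\setminus A,B\setminus A)_{\mathbb C}$.*

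Apply this with $\alpha=\Omega$ and $\beta=\psi$. The form $\Omega\wedge\overline\Omega$ is a constant multiple of a Haar measure $m$ on the group $X$. So the pairing of $\overline\Omega$ with $\psi$ is a non-zero multiple of the absolutely convergent integral
$$J=\int_X\frac{dm(x)}{c-f(x)} .$$

**Lemma 4.4.** *We have $\operatorname{Re}J>0$. Consequently $\overline\Omega\notin F^1M_{\mathbb C}$.*

*Proof.* The measure $m$ is invariant under $x\mapsto e^{it}x$, where all coordinates are rotated together. By Fubini's theorem, $J=\int_XK\,dm$, with
$$K(x)=\frac1{2\pi}\int_0^{2\pi}\frac{dt}{c-f(e^{it}x)} .$$
Put $a=\sum r_ix_i$ and $b=\sum r_ix_i^{-1}$. Then $f(zx)=(az+bz^{-1})/2$, so
$$K(x)=\frac1{2\pi i}\oint_{|z|=1}\frac{-2\,dz}{az^2-2cz+b}.$$

For almost every $x$ we have $a\ne0$, and no pole lies on the unit circle. The poles are $z_\pm=(c\pm w)/a$, where $w^2=c^2-ab$ and $\operatorname{Re}w\ge0$. Since $c>0$, we have $|z_-|\le|z_+|$.

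If both poles are on the same side of the circle, then $K(x)=0$. Otherwise
$$|c-w|<|a|<|c+w|. \tag{4}$$
This forces $\operatorname{Re}w>0$, and $K(x)$ is the residue at $z_-$, namely $1/w$. So $\operatorname{Re}K\ge0$ almost everywhere, and $\operatorname{Re}K>0$ on the open set defined by (4).

It remains to show that this set is non-empty. Since $d\ge2$, the Laurent polynomial $ab=\sum_{i,j}r_ir_jx_i/x_j$ is not constant, so it takes a non-real value at some $x$. At that point $a\neq0$ and $\operatorname{Re}w>0$. Replacing $x$ by $\rho x$, for $\rho>0$, multiplies $a$ by $\rho$ and leaves $w$ unchanged. A suitable $\rho$ gives (4). ∎

The last paragraph is where one pair of roots differs from several. For $d=1$ we have $ab=r_1^2$, and $K$ vanishes almost everywhere when $c<r_1$.

### 4.3. A class that the cycle detects

**Lemma 4.5.** *There are $p\ge0$ and $\xi\in F^pM_{\mathbb C}\cap W_pM_{\mathbb C}$ with $T(\xi)=0$ and $\gamma(\xi)\ne0$. If $d\ge3$ or $\Sigma=\emptyset$, one can take $p=d-1$.*

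*Proof.* We take for $\xi$ the image of a class $\kappa\in H^{d-1}(Y)_{\mathbb C}$. Then $T(\xi)=0$ and $\gamma(\xi)=\pm\kappa(\partial\gamma)$. Here $\partial\gamma$ is the level set $Y\cap\mathbb T^d$ with its boundary orientation.

*Case 1: $d\ge3$ or $\Sigma=\emptyset$.* By the proof of Lemma 4.2, the only pole of $\psi$ is along $\widetilde Y$. Its residue $\omega$ is therefore a holomorphic $(d-1)$-form on $\widetilde Y$.

Let $\widetilde\Sigma\subset\widetilde Y$ be the preimage of $\Sigma$. The form $\omega$ vanishes on $\widetilde\Sigma$ for dimension reasons, so it defines a class in $F^{d-1}$ of
$$H^{d-1}(\widetilde Y,\widetilde\Sigma)=H^{d-1}(\overline Y,\Sigma).$$
Map this class to $H^{d-1}(\overline Y)$, whose weights are at most $d-1$, and restrict it to $Y$. The resulting class $\kappa$ lies in $F^{d-1}\cap W_{d-1}$, and
$$\kappa(\partial\gamma)=\int_{\partial\gamma\setminus\Sigma}\omega .$$

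On $\mathbb T^d$ we have $\Omega=i^d\,d\theta_1\wedge\dots\wedge d\theta_d$. So, up to an overall sign, $\omega$ restricts on $\partial\gamma\setminus\Sigma$ to $i^d$ times the positive measure $d\sigma/|\nabla f|$, where $d\sigma$ is surface measure. The level set separates the torus, because $|c|<\sum r_i$. It is therefore infinite and contains regular points. Hence the integral is non-zero.

*Case 2: $d=2$ and $\Sigma\neq\emptyset$.* Then $c=|r_1-r_2|$, and $Y$ has exactly one node. This node is a saddle point of $f$ on $\mathbb T^2$.

Let $y_1,y_2$ be its preimages in the normalisation of $Y$. Let $\kappa$ be the image of the indicator function of $y_1$ under the Mayer–Vietoris map $H^0(\{y_1,y_2\})\to H^1(Y)$. This class lies in $F^0\cap W_0$. Up to sign, its value on a 1-cycle is the number of passages through the node from the first branch to the second, minus the number in the other direction.

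Near the saddle choose real coordinates with $c-f=st$. The two axes lie on different branches of $Y$, and $\gamma$ is locally the union of the first and third quadrants. The oriented boundary of each quadrant arrives along the $t$-axis and leaves along the $s$-axis, or the reverse for both. Hence $\kappa(\partial\gamma)=\pm2$, and we take $p=0$. ∎

*Proof of Theorem 4.1.* Take $\xi$ and $p$ from Lemma 4.5. Let $V$ be a substructure with $\Omega\in V_{\mathbb C}$. As $V$ is a rational subspace, we also have $\overline\Omega\in V_{\mathbb C}$. Lemmas 4.2 and 4.4 then give
$$V_{\mathbb C}+F^1M_{\mathbb C}=M_{\mathbb C}.$$
So the quotient $M/V$ has $h^{0,q}=0$ for all $q$, and by symmetry $h^{p,0}=0$.

All Hodge types of $M/V$ are non-negative, so the dimension of $F^p\cap W_p$ in this quotient is $h^{p,0}$. Thus $\xi$ maps to zero, that is, $\xi\in V_{\mathbb C}$. ∎

## 5. The Decision Procedure

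We now prove Theorem 1.3. It is enough to solve the rationality problem. Indeed, a rational density is then known exactly, and an irrational one is separated from the threshold by a sufficiently good approximation.

**Free sequences.** Freeness is decidable by [PL77]. If $d\le1$, apply Proposition 2.2. If $d\ge2$, compute $\varepsilon$, $c$ and the $r_i$, and answer according to the first line that applies:

| Condition | Density |
|---|---|
| $\varepsilon=-1$ or $c=0$ | $1/2$ |
| $c\ge\sum r_i$ | $1$ |
| $c\le-\sum r_i$ | $0$ |
| otherwise | transcendental |

Correctness follows from (1) and Theorem 1.2.

**Order at most five.** If every subsequence in Lemma 2.1 has rank at most one, apply Proposition 2.2. We claim that otherwise the sequence is free.

A subsequence of rank at least two provides roots $\Lambda_1,\Lambda_2$ of the original sequence, of equal modulus $\rho$, such that $\Lambda_1/\rho$ and $\Lambda_2/\rho$ are independent. These roots and their conjugates are four distinct non-real numbers. As the order is at most five, they are simple, and there is at most one further root, which is real and simple.

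If this further root had modulus larger than $\rho$, its $L$th power would be the only leading root of every subsequence. All ranks would then be zero, which is not the case. So the four non-real roots are leading, and the sequence is free. ∎

The procedure gives no bound on the precision needed to separate $\delta$ from a threshold. Such a bound would require a quantitative form of (P).

## 6. Is There a Closed Form?

To prove Theorem 1.4, we find a one-parameter subgroup of the Mumford–Tate group that moves the density and fixes the generators of $\mathcal K$.

We need Deligne's splitting operator [CKS86, Proposition 2.20]. Every real mixed Hodge structure has a canonical real endomorphism
$$\Theta=\sum_{a,b\ge1}\Theta_{a,b},\qquad \Theta_{a,b}(I^{p,q})\subset I^{p-a,q-b},$$
such that $\overline{I^{p,q}}=e^{-2i\Theta}I^{q,p}$. It is functorial and compatible with tensor products, so it lies in the Lie algebra of $G(\mathbb C)$. So does each $\Theta_{a,b}$, since $G(\mathbb C)$ contains the grading maps.

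*Proof of Theorem 1.4.* Take $c>0$. We are in Case 1 of Lemma 4.5, so $\xi$ is a non-zero element of $I^{d-1,0}$. Since $\Theta$ kills $I^{0,d-1}$, we have $\overline\xi\in I^{0,d-1}$. Lemma 4.2 then gives
$$\bigoplus_qI^{0,q}=I^{0,d-1}=\mathbb C\,\overline\xi .$$

By (2), $\overline\Omega$ is a non-zero multiple of $e^{-2i\Theta}\Omega$. Each factor $\Theta$ lowers the second index by at least one. So only the term $\Theta_{d,1}\Omega$ of the exponential can contribute to $I^{0,d-1}$, and this contribution is non-zero by Lemma 4.4. Writing $\nu=\Theta_{d,1}$, we obtain
$$\gamma(\nu\Omega)\neq0,\qquad T(\nu\Omega)=0,\qquad\nu^2\Omega=0 .$$

Suppose that $\Delta=\gamma(\Omega)/T(\Omega)$ is a root of a non-zero polynomial $A$ over $\mathcal K$. After clearing denominators, the coefficients of $A$ are polynomials in the periods of some $M_1$. Here $M_1$ is a finite sum of pure Hodge structures and of structures with weights in $\{0,1,2\}$.

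The operator $\nu$ of $M\oplus M_1$ lowers weights by $d+1\ge3$, so it vanishes on $M_1$. Multiply the relation $A(\Delta)=0$ by a power of $T(\Omega)$, and apply (P) with $g=e^{s\nu}$. The coefficients of $A$ are unchanged, and we get
$$A\Big(\Delta+s\,\frac{\gamma(\nu\Omega)}{T(\Omega)}\Big)=0\qquad\text{for all }s\in\mathbb C .$$
This is impossible. ∎

The exception in Theorem 1.4 is necessary. For $0<t<1$, integrating over $\theta_1$ gives
$$\Delta(1-t^2;1,t^2)=1-\frac4{\pi^2}\int_0^{\pi/2}\arcsin(t\sin\varphi)\,d\varphi=1-\frac4{\pi^2}\sum_{n\ge0}\frac{t^{2n+1}}{(2n+1)^2}.$$
At $t=\sqrt2-1$, a classical dilogarithm identity [Lew81, Ch. 1] turns this into
$$\frac34+\frac{\log^2(1+\sqrt2)}{\pi^2}.$$
This number lies in $\mathcal K$. It is transcendental by the Gelfond–Schneider theorem, as Theorem 1.2 predicts.

## 7. Arbitrary Multiplicative Relations

We use the Kontsevich–Zagier conjecture [KZ01] in its cohomological form [HM17, Ch. 13]. It says that, with $2\pi i$ inverted, every relation among periods follows from bilinearity, functoriality and boundary maps. It has two standard consequences.

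First, equality of $\delta$ with a given rational is decidable. One searches for a derivation of the equality, and in parallel for an approximation that refutes it. This solves the threshold problem. It does not solve the rationality problem, which involves infinitely many candidates.

Second, (P) holds for the Galois group of Nori motives in place of $G$. The proofs of Lemmas 3.1 and 3.2 apply to this larger group, and $V$ is then a submotive. In particular, $V\otimes\mathbb Q_\ell$ is stable under an open subgroup of the absolute Galois group, for every prime $\ell$.

The next proposition leaves only one candidate. Its proof is modelled on the classical bound for torsion points obtained by reduction modulo primes.

**Proposition 7.1.** *From an LRS one can compute an integer $N\geq1$ such that, under the Kontsevich–Zagier conjecture, $\delta\in\mathbb Q$ implies $N\delta\in\mathbb Z$.*

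*Proof.* Take $X$, $Y$ and $\gamma$ as in (3). By effective resolution of singularities, compute a smooth projective variety $\widetilde X$ and a simple normal crossing divisor $D\cup E$ with $M=H^d(\widetilde X\setminus D,E\setminus D)$. Choose a number field over which all strata are defined, and a prime of this field at which the configuration has good reduction. Let $Q$ be the size of its residue field, and let $\phi$ be a geometric Frobenius element at this prime.

In the weight spectral sequence for $M$, the terms of weight $w$ are sums of groups $H^j(Z)(-k)$, where $Z$ is a smooth projective stratum and $j+2k=w$. Let $R$ be the product of the characteristic polynomials of $\phi$ on all terms of weight less than $2d$.

By [Del74b], the polynomial $R$ has integer coefficients, is independent of $\ell\nmid Q$, and has all its roots of modulus less than $Q^d$. It can be computed by counting points on the strata. By (2), $R(\phi)$ annihilates the kernel of $T$ on $M\otimes\mathbb Q_\ell$. On the quotient, $\phi$ acts by $Q^d$.

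Since $Y$ is affine of dimension less than $d$, we have $H^d(Y;\mathbb Z)=0$. So there is an integral class $e\in M$ with $T(e)=1$. For $\ell\nmid Q$, the class $v=R(\phi)e$ is $\ell$-adically integral, and it satisfies
$$\phi v=Q^dv,\qquad T(v)=R(Q^d)\neq0 .$$

Suppose now that $\delta$ is rational. Then $\gamma=L\delta\,T$ on the submotive $V$, by Lemma 3.2. Some power $\phi^n$ preserves $V\otimes\mathbb Q_\ell$. It has the eigenvalue $Q^{dn}$ there, because $T$ does not vanish on $V$. This eigenvalue is simple on $M\otimes\mathbb Q_\ell$, so $v\in V\otimes\mathbb Q_\ell$. Therefore
$$L\delta\,R(Q^d)=\gamma(v)\in\mathbb Z_\ell\qquad\text{for all }\ell\nmid Q .$$

Repeat the construction at a prime of different residue characteristic, obtaining $R'$ and $Q'$. Then $N=L\,|R(Q^d)\,R'(Q'^d)|$ has the required property. ∎

*Proof of Theorem 1.5.* Compute $N$, and approximate $\delta$ closely enough that at most one element of $N^{-1}\mathbb Z$ can equal it. Then decide that one equality as described above. ∎
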